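\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand\thesubsection{\thesection.\Alph{subsection}}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\RP}{{\mathbb R}{\mathbb P}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\Tt}{{\mathcal T}}
\newcommand{\Ww}{{\mathcal W}}
\newcommand{\Bb}{{\mathcal B}}
\newcommand{\cl}{\operatorname{Cl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\veps}{\varepsilon}
\newcommand{\ol}{\overline}

\begin{document}

\title[Sets of points at infinity of polynomial images]{On the semialgebraic sets that appear at infinity\\ of polynomial and regular images of $\R^n$}
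\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this work we determine which subsets of the hyperplane at infinity of $\RP^m$ are the set of points at infinity of the image of a polynomial map $\R^n\to\R^m$. Fernando and Ueno showed that these sets are connected and asked whether every connected closed semialgebraic set appears. The answer is negative: a closed semialgebraic set appears if and only if its points can be joined inside it by chains of rational arcs of bounded length and degree. If the set has dimension $d$, we realize it with a proper polynomial map defined on $\R^{d+1}$, which is the smallest possible source. The same condition characterizes the sets of limits of real rational maps at a point, and no algorithm can test it. For regular maps every closed semialgebraic set appears.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}\label{s1}

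A set $\Ss\subset\R^m$ is a \emph{polynomial image} of $\R^n$ if $\Ss=f(\R^n)$ for a map $f$ whose components are polynomials. If we allow quotients of polynomials whose denominators have no real zeros, we speak of \emph{regular} maps and images. All these sets are \emph{semialgebraic}, that is, finite unions of sets defined by finitely many polynomial equations and inequalities. In 1990 Gamboa \cite{g} asked for a description of the polynomial images of Euclidean spaces, see also \cite{fg1,fg2}.

A polynomial image with more than one point is unbounded, so it is natural to look first at its behavior at infinity. Identify the hyperplane at infinity of $\RP^m\supset\R^m$ with $\RP^{m-1}$ and write $[y]\in\RP^{m-1}$ for the class of $y\in\R^m\setminus\{0\}$. The \emph{set of points at infinity} of $\Ss$ is
$$
\Ss_\infty:=\cl_{\RP^m}(\Ss)\cap\RP^{m-1}=\Big\{\lim_{\nu\to\infty}[y_\nu]:\ y_\nu\in\Ss,\ \|y_\nu\|\to\infty\Big\}.
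$$
If $\Ss$ is semialgebraic, then $\Ss_\infty$ is closed and semialgebraic. The earlier work on these sets goes in two directions.

\vspace*{1mm}
\noindent\emph{Necessary conditions.} Jelonek \cite{j} proved that the set of points at which a generically finite real polynomial map fails to be proper is covered by polynomial curves. With related techniques, based on the resolution of indeterminacies on surfaces, Fernando and Ueno obtained the following result.

\begin{thm}[{\cite[Thm.~1.1]{fu}}]\label{known}
If $f:\R^n\to\R^m$ is a non-constant polynomial map, then $f(\R^n)_\infty$ is non-empty and connected.
\end{thm}

They proved the same for a larger class of regular maps, which they called \emph{quasi-polynomial} (see \ref{qp}), and showed that connectedness fails for general regular maps.

\vspace*{1mm}
\noindent\emph{Realization of prescribed sets.} Much less was known in the converse direction, and two questions were left open in \cite{fu}. Is every connected closed semialgebraic subset of $\RP^{m-1}$ equal to $f(\R^n)_\infty$ for some polynomial, or at least quasi-polynomial, map $f$? Is every closed semialgebraic subset of $\RP^1$ equal to $f(\R^2)_\infty$ for some regular map $f:\R^2\to\R^2$? The second one is answered there for finite sets.

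Our purpose is to answer both questions and to describe all the sets that appear.

\subsection{Main results}
A \emph{(rational) arc} of degree $\leq e$ is a polynomial map $P:\R\to\R^m$ of degree $\leq e$ that has no zero in $[0,1]$. Its \emph{trace} is $\{[P(t)]:\ t\in[0,1]\}$ and it \emph{joins} $[P(0)]$ to $[P(1)]$. We say that $\Tt\subset\RP^{m-1}$ is \emph{boundedly chain connected} if there exist $e,k\geq1$ such that any two points of $\Tt$ are joined by at most $k$ consecutive arcs of degree $\leq e$ whose traces lie in $\Tt$.

Given a non-zero polynomial map $G:\R^n\to\R^m$, the \emph{cluster set} of the rational map $[G]:\R^n\dashrightarrow\RP^{m-1}$ at the origin is the set of limits of the sequences $[G(x_\nu)]$, where $x_\nu\to0$ and $G(x_\nu)\neq0$.

\begin{thm}\label{main1}
Let $\Tt\subset\RP^{m-1}$ be a non-empty closed semialgebraic set of dimension $d$. The following assertions are equivalent:
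\begin{itemize}
\item[(i)] $\Tt$ is boundedly chain connected.
\item[(ii)] $\Tt=f(\R^{d+1})_\infty$ for a proper polynomial map $f:\R^{d+1}\to\R^m$.
\item[(iii)] $\Tt=f(\R^n)_\infty$ for some $n$ and a polynomial map $f:\R^n\to\R^m$.
\item[(iv)] $\Tt=f(\R^n)_\infty$ for some $n$ and a quasi-polynomial map $f:\R^n\to\R^m$.
\item[(v)] $\Tt$ is the cluster set at the origin of a rational map $\R^n\dashrightarrow\RP^{m-1}$ for some $n$.
\end{itemize}
\end{thm}

The cubic $\{y_2^2y_3=y_1^3+y_3^3\}\subset\RP^2$ is connected. As it has genus one, the trace of each arc inside it is a point. Thus, the first question has a negative answer for all $m\geq3$. The second one has a positive answer.

\begin{thm}\label{main2}
Let $\Tt\subset\RP^{m-1}$ be a non-empty closed semialgebraic set of dimension $d$. Then $\Tt=f(\R^{d+2})_\infty$ for a regular map $f:\R^{d+2}\to\R^m$. If $\Tt$ is a finite union of traces of arcs, which is always the case for $m=2$, then $\R^{d+2}$ can be replaced by $\R^2$.
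\end{thm}

The implication (v) $\Rightarrow$ (i) is a real counterpart of Murre's theorem \cite{m} on the linear connectedness of the total transform of a non-singular point. For cluster sets of real rational functions, that is, for $m=2$, see \cite{dgnp}. The main part of Theorem \ref{main1} is the implication (i) $\Rightarrow$ (ii). The difficulty is that the chains of $\Tt$ are parametrized by an arbitrary semialgebraic set, which need not admit any rational parametrization, and that they degenerate at its frontier. In particular, although the Zariski closure of a polynomial image is unirational, the next result requires no unirationality assumption. Recall that a non-singular complex projective variety is \emph{rationally connected} if any two of its points lie on a rational curve.

\begin{thm}\label{main3}
Let $X\subset\PP^{m-1}$ be a geometrically irreducible projective variety over $\R$ of dimension $d\geq1$, and let $\Tt\subset X(\R)$ be a non-empty connected closed semialgebraic set of pure dimension $d$. If a desingularization of $X_\C$ is rationally connected, then $\Tt$ is the set of points at infinity of a polynomial image of $\R^{d+1}$. If $X$ is non-singular, the converse also holds.
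\end{thm}

The bounds in condition (i) cannot be omitted (Example \ref{unbounded}), and no algorithm decides whether this condition holds (Corollary \ref{undec}).

\subsection{The complete picture}
Let ${\rm p}_\infty(\Tt)$ be the least $n$ such that $\Tt$ is the set of points at infinity of a polynomial image of $\R^n$, or $+\infty$ if there is no such $n$. Define ${\rm r}_\infty(\Tt)$ in the same way for regular images. As $\dim(\Ss_\infty)<\dim(\Ss)$, both numbers are at least $\dim(\Tt)+1$. In addition, a regular image of $\R$ has at most one point at infinity. Table \ref{tabla} collects the values provided by Theorems \ref{main1} and \ref{main2}.

\begin{table}[ht]
\renewcommand*{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
$\Tt\neq\varnothing$ closed semialgebraic of dimension $d$&${\rm p}_\infty(\Tt)$&${\rm r}_\infty(\Tt)$\\
\hline
boundedly chain connected&$d+1$&$d+1$\\
\hline
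disconnected finite union of traces of arcs&$+\infty$&$2$\\
\hline
remaining cases&$+\infty$&$d+1$ or $d+2$\\
\hline
\end{tabular}
\vspace{2mm}
\caption{Least dimension of the source}\label{tabla}
\end{table}

\subsection{Structure of the article}
Section \ref{s2} contains two elementary lemmas: one breaks a degenerating curve into a chain and the other approximates a chain by a single curve. In Section \ref{s3} we show that condition (i) is necessary. In Section \ref{s4} we cover a boundedly chain connected set of dimension $d$ with a family of chains of dimension $<d$, which is what gives the optimal source. The maps are built in Section \ref{s5}, where we prove Theorems \ref{main1} and \ref{main2}. Section \ref{s6} deals with Theorem \ref{main3} and undecidability.

\section{Preliminaries on chains of rational arcs}\label{s2}

\subsection{Generalities on semialgebraic sets}
We view $\RP^{m-1}$ as a compact non-singular algebraic subset of a Euclidean space. Besides Nash stratifications and the semialgebraic Sard theorem \cite[Ch.~9]{bcr}, we use the following standard facts \cite{bcr,d}.
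\begin{itemize}
\item[(S1)] If $A\neq\varnothing$ is semialgebraic, then $\dim(\cl(A)\setminus A)<\dim(A)$. Semialgebraic maps do not increase the dimension.
\item[(S2)] A semialgebraic family of non-empty sets has a semialgebraic choice function. The number of connected components of its members is bounded.
\item[(S3)] Each point of $\cl(A)$ is the limit as $s\to0^+$ of a semialgebraic curve in $A$. After replacing $s$ by a power of $s$, finitely many semialgebraic functions of $s$ are given for small $s>0$ by convergent Laurent series.
\item[(S4)] A continuous semialgebraic function on a closed semialgebraic subset of $\R^n$ is bounded in absolute value by $C(1+\|x\|^2)^D$ for some $C,D>0$.
\item[(S5)] (\L ojasiewicz's inequality) If the zero set $Z\neq\varnothing$ of a polynomial $h$ lies in a closed ball, there exist $C>0$ and an integer $L\geq1$ such that $\dist(x,Z)\leq C|h(x)|^{1/L}$ on this ball.
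\end{itemize}

\subsection{Chains}
Fix $e,k\geq1$. For $c:=(c_0,\ldots,c_{ke})\in(\R^m)^{ke+1}$ and $j=1,\ldots,k$ define
$$
P^c_j(t):=\sum_{i=0}^ec_{(j-1)e+i}\,t^i(1-t)^{e-i}.
$$
Note that $P^c_j(0)=c_{(j-1)e}$ and $P^c_j(1)=c_{je}$. We call $c$ a \emph{chain of type $(e,k)$} if all the $P_j^c$ are arcs. It joins $[c_0]$ to $[c_{ke}]$ and its trace is the union of the traces of the $P_j^c$. An arc or a chain is \emph{in} $\Tt$ if its trace lies in $\Tt$, and an arc is \emph{non-constant} if its trace is not a point.

Any sequence of at most $k$ consecutive arcs of degree $\leq e$ provides a chain of type $(e,k)$: multiply the arcs by non-zero constants so that their end vectors match, and add constant arcs. If $\Tt$ is semialgebraic, the chains of type $(e,k)$ in $\Tt$ form a semialgebraic set.

\begin{remark}\label{union}
Let $\Tt$ be a connected union of finitely many closed sets $\Tt_i$. Suppose that the points of each $\Tt_i$ are joined to some point $p_i\in\Tt_i$ by chains in $\Tt$ of a fixed type. Then $\Tt$ is boundedly chain connected, because any two of the $\Tt_i$ are linked by a sequence of them in which consecutive terms meet.
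\end{remark}

\subsection{Degeneration of a curve into a chain}
Let $Q(s,u):=\sum_{i=0}^\delta c_i(s)u^i$, where $\delta\geq1$, each $c_i$ is an $m$-tuple of real convergent Laurent series and $c_0,c_\delta\neq0$. If $c_i\neq0$, write $c_i=\ol{c}_is^{\omega_i}+\cdots$ with $\ol{c}_i\in\R^m\setminus\{0\}$, so $[c_i(s)]\to[\ol{c}_i]$ as $s\to0^+$. The \emph{Newton polygon} of $Q$ is the lower boundary of the convex hull of the points $(i,\omega_i)$.

\begin{lem}\label{newton}
Consider an edge of the Newton polygon of slope $-\rho$ whose ends have abscissas $i'<i''$, and let $\omega:=\min_i\{\omega_i+\rho i\}\leq\omega_0$. There exists an arc $P$ of degree $\leq i''-i'$ that joins $[\ol{c}_{i'}]$ to $[\ol{c}_{i''}]$ and has the following property: for all but finitely many $u>0$ the limit
$$
\lim_{s\to0^+}s^{-\omega}Q(s,s^\rho u)
$$
is a non-zero multiple of $P(\frac{u}{1+u})$.
\end{lem}
\begin{proof}
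Let $I$ be the set of indices $i$ with $\omega_i+\rho i=\omega$. Its extreme elements are $i'$ and $i''$, and the limit equals $\sum_{i\in I}\ol{c}_iu^i$. For $t=\frac{u}{1+u}$ this vector is a positive multiple of
$$
P_0(t):=\sum_{i\in I}\ol{c}_i\,t^{i-i'}(1-t)^{i''-i}.
$$
We have $P_0(0)=\ol{c}_{i'}$ and $P_0(1)=\ol{c}_{i''}$. To obtain $P$, divide $P_0$ by the greatest common divisor of its components.
\end{proof}

The arcs attached to the successive edges are consecutive, they join $[\ol{c}_0]$ to $[\ol{c}_\delta]$ and their degrees add up to at most $\delta$. The arc of an edge is in a closed set as soon as this set contains $\lim_{s\to0^+}[Q(s,s^\rho u)]$ for all but finitely many $u>0$.

\subsection{Approximation of a chain by a curve}
The opposite process is the simplest case of Viro's patchworking \cite{v}, which we need with uniform estimates. Set $r:=ke$ and $\nu(i):=\sum_{l=1}^i\lceil l/e\rceil$. For $0<\veps<1$ and $w\geq0$ consider the weights
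\begin{equation}\label{xi}
\xi_i:=\veps^{2\nu(i)}w^i\qquad(i=0,\ldots,r).
\end{equation}
An index $j\in\{1,\ldots,k\}$ is \emph{dominant} if $u:=\veps^{2j}w$ satisfies $u\geq\veps$ (unless $j=1$) and $u\leq\veps^{-1}$ (unless $j=k$). There is always a dominant index: take the least $j$ with $\veps^{2j}w\leq\veps^{-1}$, or $j=k$ if there is none.

\begin{lem}\label{patch}
Let $j$ be dominant and put $u:=\veps^{2j}w$, $t:=\frac{u}{1+u}$ and $\mu:=\xi_{(j-1)e}(1+u)^e$. Then $\mu\geq1$ and for all $c,c'\in(\R^m)^{r+1}$
$$
\Big\|\frac{1}{\mu}\sum_{i=0}^r\xi_ic_i-P^{c'}_j(t)\Big\|\leq(r+1)\Big(\max_i\|c_i-c_i'\|+\veps\max_i\|c'_i\|\Big).
$$
\end{lem}
\begin{proof}
We have $\xi_i=\veps^{2(\lceil i/e\rceil-j)}u\,\xi_{i-1}$ for $i\geq1$. Therefore
$$
\xi_{(j-1)e+i}=\mu\,t^i(1-t)^{e-i}\leq\mu\qquad(i=0,\ldots,e).
$$
If $i>je$, then $\xi_i\leq\veps^2u\,\xi_{i-1}\leq\veps\xi_{i-1}$. If $1\leq i\leq(j-1)e$, then $\xi_i\geq\veps^{-2}u\,\xi_{i-1}\geq\veps^{-1}\xi_{i-1}$. Thus, $\mu\geq\xi_0=1$ and $\xi_i\leq\veps\mu$ whenever $i<(j-1)e$ or $i>je$. The inequality follows by writing $c_i=c_i'+(c_i-c_i')$.
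\end{proof}

\section{Chains of rational arcs at infinity}\label{s3}

In this section we prove the implications (iv) $\Rightarrow$ (i) and (v) $\Rightarrow$ (i) of Theorem \ref{main1}. In both cases we take a curve that produces a given limit, translate it in a fixed direction and read the chain from the Newton polygon. We do not use Theorem \ref{known}, whose connectedness statement we recover.

\subsection{Quasi-polynomial maps}\label{qp}
Let $f:=(\frac{f_1}{f_0},\ldots,\frac{f_m}{f_0}):\R^n\to\R^m$ be a regular map, where $f_0,\ldots,f_m$ have no common factor. Put $\delta_0:=\deg(f_0)$ and $\delta:=\max_{i\geq1}\deg(f_i)$. Let $G_0$ be the homogenization of $f_0$ in degree $\delta_0$ and let $G$ be that of $(f_1,\ldots,f_m)$ in degree $\delta$. If $X:=(X_0,\ldots,X_n)$ with $X_0\neq0$ represents the point $x\in\R^n$, then
\begin{equation}\label{hom}
f(x)=\frac{G(X)}{X_0^{\delta-\delta_0}G_0(X)}.
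\end{equation}
Following \cite[\S3]{fu}, the map $f$ is \emph{quasi-polynomial} if $\delta>\delta_0$ and $G_0,G$ have no common zero in $\R^{n+1}\setminus\{0\}$. Non-constant polynomial maps correspond to $G_0=1$.

\begin{prop}\label{nec}
Let $f$ be quasi-polynomial and choose $V:=(0,v)\in\R^{n+1}$ with $G(V)\neq0$. Then each point $q\in\Tt:=f(\R^n)_\infty$ is joined to $[G(V)]$ by at most $\delta$ consecutive arcs in $\Tt$ whose degrees add up to at most $\delta$.
\end{prop}
\begin{proof}
By (S3) there exists an analytic curve $X(s)$ in the unit sphere of $\R^{n+1}$ that represents for small $s>0$ a point $x(s)\in\R^n$, in such a way that $\|f(x(s))\|\to\infty$ and $[f(x(s))]\to q$. As $f$ is continuous on $\R^n$, we have $X_0(0)=0$. Consider
$$
Q(s,u):=G(X(s)+uV)=\sum_{i=0}^\delta c_i(s)u^i.
$$
Here $c_0=G(X(s))$, so $[\ol{c}_0]=q$, and $c_\delta=G(V)$. As all $\omega_i\geq0$ and $\omega_\delta=0$, each edge of the Newton polygon has $\rho\geq0$.

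Fix an edge and a value $u>0$ for which the conclusion of Lemma \ref{newton} holds. The vector $Y(s):=X(s)+s^\rho uV$ has $Y_0=X_0$, so it represents a point $y(s)\in\R^n$, and $[f(y(s))]=[Q(s,s^\rho u)]$. It is enough to check: $\|f(y(s))\|\to\infty$.

If $\rho=0$, then $\omega=0$. In \eqref{hom} the numerator $G(Y(s))$ has a non-zero limit and the denominator tends to $0$.

If $\rho>0$, then $\omega_0>0$, that is, $G(X(0))=0$. Hence $G_0(X(0))\neq0$, and $G_0(Y(s))/G_0(X(s))\to1$. As $\omega\leq\omega_0$, there exists $C>0$ such that $\|G(Y(s))\|\geq C\|G(X(s))\|$ for small $s$. Consequently, $\|f(y(s))\|\geq\frac{C}{2}\|f(x(s))\|\to\infty$, as required.
\end{proof}

\subsection{Cluster sets}

\begin{prop}\label{nec2}
The cluster set $\Tt$ at the origin of a rational map $[G]:\R^n\dashrightarrow\RP^{m-1}$ is boundedly chain connected.
\end{prop}
\begin{proof}
Let $G_\kappa$ be the non-zero homogeneous part of $G$ of lowest degree $\kappa$. If $\kappa=0$, then $\Tt$ is a point. Otherwise, fix $v\in\R^n$ with $G_\kappa(v)\neq0$. Given $q\in\Tt$, choose an analytic curve $x(s)$ with $x(0)=0$ and $[G(x(s))]\to q$, and let $Q(s,u):=G(x(s)+uv)$.

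All $\omega_i\geq0$. As $Q(0,u)=G_\kappa(v)u^\kappa+\cdots$, we have $\omega_i>0$ for $i<\kappa$ and $\omega_\kappa=0$. Thus, $(\kappa,0)$ is a vertex of the Newton polygon and the edges to its left have $\rho>0$. For these edges $x(s)+s^\rho uv\to0$, so their arcs are in $\Tt$. They form a chain of type $(\kappa,\kappa)$ that joins $q$ to $[G_\kappa(v)]$.
\end{proof}

\section{Coverings by small families of chains}\label{s4}

If we choose for each $q\in\Tt$ a chain from a fixed point to $q$, we cover $\Tt$ with a family of chains of dimension $d$. We show next that one parameter can be saved. The limits of these chains at the frontier of the family depend on fewer than $d$ parameters, as happens in general for Hausdorff limits \cite{ls}. A parity argument shows that they still cover almost all of $\Tt$.

\begin{prop}\label{small}
Let $\Tt\subset\RP^{m-1}$ be a boundedly chain connected closed semialgebraic set of dimension $d\geq1$ and let $p=[p_0]\in\Tt$. There exists a semialgebraic set $\Ww$ of chains in $\Tt$ of a fixed type such that $\dim(\Ww)<d$, each $c\in\Ww$ has $c_0=p_0$ and the traces of the chains of $\Ww$ cover $\Tt$.
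\end{prop}
\begin{proof}
By (S2) there exists a semialgebraic map that assigns to each $q\in\Tt$ a chain $c(q)$ in $\Tt$ of a fixed type $(e,k)$ that has $c_0(q)=p_0$ and ends at $q$. It is enough to prove: \emph{$\Tt$ is covered by the traces of a semialgebraic set of dimension $<d$ of arcs in $\Tt$ of degree $\leq e$.} Indeed, we then obtain $\Ww$ by appending to $c([P(0)])$ a suitable multiple of $P$, for each of these arcs $P$. After adding zero coordinates we may assume $m\geq3$. We divide the proof into five steps.

\smallskip
\noindent{\sc Step 1.} \emph{Algebraic curves that contain the chains.} Fix $D$ such that $\binom{D+2}{2}>\kappa:=k(De+1)$. Endow the space $H$ of real forms of degree $D$ in $m$ variables with a scalar product. Let $\Theta$ be the compact algebraic set of all orthonormal systems of $\dim(H)-\kappa$ forms. For $\theta\in\Theta$ let $Z_\theta\subset\C\PP^{m-1}$ be the set of their common zeros.

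We claim: $\dim_\C(Z_\theta)\leq1$. Otherwise, three of the coordinates are algebraically independent on a component of the affine cone over $Z_\theta$. The $\binom{D+2}{2}$ monomials of degree $D$ in them are then linearly independent modulo the span of $\theta$. This is impossible because the span has codimension $\kappa$.

Vanishing on the trace of an arc of degree $\leq e$ imposes at most $De+1$ linear conditions on $H$. By (S2) there exists a semialgebraic map $\varphi:\Tt\to\Theta$ such that the trace of $c(q)$ lies in $Z_{\varphi(q)}$.

\smallskip
\noindent{\sc Step 2.} \emph{The frontier of the family.} Take a Nash stratification of $\Tt$ such that $c$ and $\varphi$ are Nash on each stratum, and let $\Omega$ be the union of the strata of dimension $d$. It is a Nash manifold, it is open in $\Tt$ and $\dim(\Tt\setminus\Omega)<d$. Let $\Gamma\subset\Tt\times\Theta$ be the graph of $\varphi|_\Omega$ and let $\Theta'$ be the projection of $\cl(\Gamma)\setminus\Gamma$ to $\Theta$. By (S1) we have $\dim(\Theta')<d$.

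\smallskip
\noindent{\sc Step 3.} \emph{The parity argument.} Consider for $j=1,\ldots,k$ the map
$$
\Phi_j:\Omega\times[0,1]\to\Tt,\ (q,t)\mapsto[P_j^{c(q)}(t)].
$$
As $\Omega$ is open in $\Tt$, the set $U_j:=\Phi_j^{-1}(\Omega)$ is open in $\Omega\times[0,1]$. Thus, $U_j$ is a manifold with boundary of dimension $d+1$ and $\Phi_j:U_j\to\Omega$ is smooth. By Sard's theorem there exists a semialgebraic set $\Tt'\subset\Tt$ of dimension $<d$ that contains $\Tt\setminus\Omega$, the point $p$ and the critical values of all the maps $\Phi_j|_{U_j}$ and $\Phi_j|_{\partial U_j}$.

Fix $a\in\Tt\setminus\Tt'$ and set $F_j:=\{q\in\Omega:\ [c_{je}(q)]=a\}$. Each fiber $M_j:=\Phi_j^{-1}(a)$ is a (possibly empty) manifold of dimension $1$ with boundary
$$
(F_{j-1}\times\{0\})\cup(F_j\times\{1\}).
$$
If all $M_j$ were compact, the cardinalities of $F_0,\ldots,F_k$ would have the same parity. But $F_0=\varnothing$ and $F_k=\{a\}$. Consequently, \emph{some $M_j$ is not compact}.

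\smallskip
\noindent{\sc Step 4.} We prove: \emph{Each $a\in\Tt\setminus\Tt'$ lies on a non-constant arc of degree $\leq e$ in $\Tt\cap Z_\theta$ for some $\theta\in\Theta'$.}

Let $M_j$ be non-compact. It is closed in $\Omega\times[0,1]$ and $\Tt$ is compact, so $\cl(M_j)$ meets $(\Tt\setminus\Omega)\times[0,1]$. By (S3) there exists a curve $(q(s),t(s))\in M_j$ such that $q(s)$ tends to a point of $\Tt\setminus\Omega$ and $t(s)$, $c(q(s))$, $\varphi(q(s))$ are convergent Laurent series. The limit $\theta:=\lim_{s\to0^+}\varphi(q(s))$ belongs to $\Theta'$. The arcs
$$
P_1^{c(q(s))},\ \ldots,\ P_{j-1}^{c(q(s))}\quad\text{and}\quad\tau\mapsto P_j^{c(q(s))}(t(s)\tau)
$$
are consecutive, join $p$ to $a$ and are in $\Tt\cap Z_{\varphi(q(s))}$.

Let $P_s$ be one of them and apply Lemma \ref{newton} to $Q(s,u):=(1+u)^eP_s(\frac{u}{1+u})$, whose extreme coefficients are $P_s(0)$ and $P_s(1)$. For $u>0$ the point $[Q(s,s^\rho u)]$ lies on the trace of $P_s$, so its limit belongs to $\Tt\cap Z_\theta$. We obtain consecutive arcs of degree $\leq e$ in $\Tt\cap Z_\theta$ that join $\lim[P_s(0)]$ to $\lim[P_s(1)]$. All of them together join $p$ to $a$. As $a\neq p$, some of them are non-constant, and the last non-constant one ends at $a$.

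\smallskip
\noindent{\sc Step 5.} We prove: \emph{There exists $N$ such that for each $\theta\in\Theta$ the traces of all the non-constant arcs of degree $\leq e$ in $\Tt\cap Z_\theta$ are covered by the traces of $N$ arcs of degree $\leq e$ in $\Tt$.}

By Step 1 the trace of such a non-constant arc is Zariski dense in an irreducible component $C$ of $Z_\theta$. By B\'ezout's theorem the number of components is bounded independently of $\theta$. By L\"uroth's theorem over $\R$ the normalization of $C$ is a real morphism $\psi:\PP^1\to C$, and every non-constant arc in $C$ factors through $\psi$. In particular, $\psi$ has degree $\leq e$, and the traces of the non-constant arcs in $\Tt\cap C$ lie in $\psi(J)$, where $J:=\RP^1\cap\psi^{-1}(\Tt)$.

By (S2) the number of connected components of the closed set $J$ is bounded in terms of $\Tt$ and $e$. Each of them is the union of the traces of at most two arcs of degree $\leq1$ in $\RP^1$. Composing these arcs with $\psi$ proves the claim.

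\smallskip
To finish, observe that the property in Step 5 is a first order condition on $\theta$ and the coefficients of the $N$ arcs. By (S2) we can choose them as semialgebraic functions of $\theta\in\Theta'$. They form a semialgebraic set of dimension $<d$ and by Step 4 their traces cover $\Tt\setminus\Tt'$. Adding the constant arcs given by the unit vectors $y$ with $[y]\in\Tt'$, we are done.
\end{proof}

\section{Construction of the maps}\label{s5}

Let us sketch the construction. We first parametrize the given family of chains by a set $\Bb\subset\R^\ell$ with empty interior. The coefficients of the chains extend to rational functions on $\R^\ell$, but outside $\Bb$ they have no relation with $\Tt$. We therefore travel along the curve of Lemma \ref{patch} with a parameter $w$ that is a regular function. It vanishes at the poles of the coefficients and it is large only very close to $\Bb$. Away from $\Bb$ we stay at the beginning of the chain, whereas near $\Bb$ we go through all of it.

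\subsection{The space of parameters}

\begin{lem}\label{param}
Let $\Ww\subset\R^N$ be a non-empty semialgebraic set of dimension $<\ell$. There exist polynomials $g,h$ on $\R^\ell$ and a polynomial map $A:\R^\ell\to\R^N$ such that $\{|h|\leq1\}$ is compact and $\Ww$ is the image of $\Bb:=\{h=0,\ g\neq0\}$ under $A/g$.
\end{lem}
\begin{proof}
The set $\Ww$ is a finite union of sets $\{F=0,G_1>0,\ldots,G_l>0\}$. Each of them is the projection of the algebraic set $\{F=0,z_1^2G_1=1,\ldots,z_l^2G_l=1\}$, which has the same dimension.

Let $Y$ be an irreducible real algebraic set of dimension $<\ell$. By the primitive element theorem its function field is generated by the components of a linear map $\pi:Y\to\R^\ell$. Let $Z\subsetneq\R^\ell$ be the Zariski closure of $\pi(Y)$ and let $A'/g'$ be the rational inverse of $\pi:Y\to Z$. It maps $Z\setminus\{g'=0\}$ into $Y$, and its image contains $Y\setminus\{g'\circ\pi=0\}$. The remaining part of $Y$ is an algebraic set of smaller dimension. By induction on the dimension we obtain a finite union
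$$
\Ww=\bigcup_i\frac{A_i}{g_i}\big(Z_i\setminus\{g_i=0\}\big),
$$
where each $Z_i:=\{h_i=0\}$ is a proper algebraic subset of $\R^\ell$.

After a translation we may assume $0\notin Z_i$. Replace each of $h_i,g_i,A_i$, say $F$, by $\|x\|^{2D}F(x/\|x\|^2)$, where $D$ exceeds their degrees. The new $Z_i$ is compact and the new $g_i$ vanishes at the origin, so the image does not change. After further translations the $Z_i$ are pairwise disjoint. Define
$$
g:=\sum_ig_i\prod_{j\neq i}h_j,\qquad A:=\sum_iA_i\prod_{j\neq i}h_j,\qquad h:=(1+\|x\|^2)^{D'}\prod_ih_i.
$$
On $Z_i$ the polynomials $g,g_i$ have the same zeros and $A/g=A_i/g_i$. By (S4), applied to $1/\prod_ih_i$ outside a large ball, the set $\{|h|\leq1\}$ is compact if $D'$ is large.
\end{proof}

\subsection{Realization of a family of chains}

\begin{prop}\label{real}
Let $\Tt\subset\RP^{m-1}$ be a non-empty closed semialgebraic set. Let $\Ww$ be a semialgebraic set of dimension $<\ell$ of chains in $\Tt$ of type $(e,k)$ whose traces cover $\Tt$. Then:
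\begin{itemize}
\item[(i)] There exists a regular map $f:\R^{\ell+1}\to\R^m$ such that $f(\R^{\ell+1})_\infty=\Tt$.
\item[(ii)] If all the chains $c\in\Ww$ have the same first vector $c_0=p_0$, then $f$ can be chosen polynomial and proper.
\end{itemize}
\end{prop}
\begin{proof}
Set $r:=ke$ and let $g,h,\Bb$ and $A=(A_0,\ldots,A_r)$ be given by Lemma \ref{param}. Write $c(x):=A(x)/g(x)$. In case (ii) we replace $A_0$ by $gp_0$, so $c_0(x)\equiv p_0$; this does not change $c$ on $\Bb$. Denote the points of $\R^{\ell+1}$ by $(x,y)\in\R^\ell\times\R$ and let
$$
\lambda:=2+\|x\|^2+y^2.
$$

\smallskip
\noindent{\sc Step 1.} \emph{Choice of the exponents.} Choose an integer $\alpha\geq1$ such that
\begin{equation}\label{b1}
|g(x)|\leq\lambda^\alpha\quad\text{and}\quad\|A_i(x)\|\leq\lambda^\alpha\quad\text{on $\R^{\ell+1}$},
\end{equation}
and such that for all $\Lambda\geq2$ and all $b\in\Bb$ with $|g(b)|\geq1/\Lambda$
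\begin{equation}\label{b2}
\|c_i(b)\|\leq\Lambda^\alpha\quad\text{and}\quad\|P_j^{c(b)}(t)\|\geq\Lambda^{-\alpha}\quad\text{for all $i,j$ and $t\in[0,1]$}.
\end{equation}
To get \eqref{b2}, recall that $\Bb$ is bounded and apply (S4) to the functions $\|c_i(b)\|$ and $\max_t\|P_j^{c(b)}(t)\|^{-1}$ on the closed set $\{(b,z):\ h(b)=0,\ zg(b)=1\}$.

Fix a closed ball that contains $\{|h|\leq1\}$ and let $L$ be the exponent given by (S5). Set
$$
M:=2\alpha+1,\qquad K:=Mk+1,\qquad N:=\max\{K(\alpha+1),\,L(M+3)\}.
$$

\smallskip
\noindent{\sc Step 2.} \emph{Definition of the maps.} Let
$$
\veps:=\lambda^{-M},\qquad\gamma:=\frac{\lambda g(x)}{2},\qquad w:=\frac{\gamma^{2K}}{1+\lambda^{4N}h(x)^2},\qquad Q:=\sum_{i=0}^r\veps^{2\nu(i)}w^ic_i(x).
$$
The coefficients of the $c_i(x)$ are the weights \eqref{xi}. As $g$ divides the numerator of $w$, each product $wc_i$ is a regular map on $\R^{\ell+1}$, which vanishes on $\{g=0\}$. Define
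$$
f:=\begin{cases}
\veps\,w\,Q&\text{in case (i),}\\
\lambda^{2M\nu(r)}(1+\lambda^{4N}h^2)^r\,Q&\text{in case (ii).}
\end{cases}
$$
The first map is regular, and the second one is polynomial because $c_0\equiv p_0$.

We call $(x,y)$ \emph{near} if $|\gamma|\geq1$ and $|h(x)|\leq\lambda^{-N}$, and \emph{far} otherwise.

\smallskip
\noindent{\sc Step 3.} \emph{Far points.} We claim: \emph{at far points $w\leq\min\{1,|\gamma|\}$.} This is clear if $|\gamma|<1$. Otherwise $|h(x)|>\lambda^{-N}$, and by \eqref{b1} we have $w\leq\lambda^{2K(\alpha+1)-2N}\leq1\leq|\gamma|$.

It follows that $\|w^lc_i\|\leq\frac{\lambda}{2}\|A_i\|\leq\lambda^{\alpha+1}$ for all $l\geq1$ and all $i$. Thus, at far points
\begin{equation}\label{far}
\begin{aligned}
\|f\|&\leq(r+1)\lambda^{\alpha+1-M}&&\text{in case (i),}\\
\|Q-p_0\|&\leq r\lambda^{\alpha+1-2M}&&\text{in case (ii).}
\end{aligned}
\end{equation}
Both bounds tend to $0$ as $\lambda\to\infty$.

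\smallskip
\noindent{\sc Step 4.} \emph{Near points.} Let $(x,y)$ be a near point with $\lambda$ large and let $b$ be a point of $\{h=0\}$ closest to $x$. Both $x$ and $b$ belong to the ball of Step 1, on which $g$ and $A$ are bounded and Lipschitz. By (S5)
$$
\|x-b\|\leq C\lambda^{-N/L}\leq C\lambda^{-M-3}.
$$
As $|g(x)|\geq2/\lambda$, we deduce $|g(b)|\geq1/\lambda$. In particular $b\in\Bb$, so $c(b)$ is a chain in $\Tt$. In addition,
$$
\|c_i(x)-c_i(b)\|=\frac{\|A_i(x)g(b)-A_i(b)g(x)\|}{|g(x)g(b)|}\leq C'\lambda^{-M-1}\leq\veps.
$$
The constants $C,C'$, and hence the lower bound required for $\lambda$, do not depend on the point. By Lemma \ref{patch} and \eqref{b2} there exist $j$, $t\in[0,1]$ and $\mu\geq1$ such that
$$
\big\|\mu^{-1}Q-P_j^{c(b)}(t)\big\|\leq2(r+1)\lambda^{\alpha-M}\leq\frac{2(r+1)}{\lambda}\,\big\|P_j^{c(b)}(t)\big\|.
$$
Since $[P_j^{c(b)}(t)]\in\Tt$, we conclude that at near points
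\begin{equation}\label{near}
\|Q\|\geq\tfrac12\lambda^{-\alpha}\ \text{ for large $\lambda$},\qquad\dist([Q],\Tt)\to0\ \text{ as $\lambda\to\infty$}.
\end{equation}

\smallskip
\noindent{\sc Step 5.} We check: $f(\R^{\ell+1})_\infty\subset\Tt$, \emph{and $f$ is proper in case \textup{(ii)}}.

Along a sequence with $\|f\|\to\infty$ we have $\lambda\to\infty$. In case (i) its terms are eventually near points by \eqref{far}, so the limit points of $[f]=[Q]$ lie in $\Tt$ by \eqref{near}. In case (ii) the same holds for the near terms, while along the far terms $[f]=[Q]\to[p_0]\in\Tt$. In this case we also have $\|f\|\geq\lambda^{2M}\|Q\|\geq\frac12\lambda^{2M-\alpha}$ at all points with $\lambda$ large, so $f$ is proper.

\smallskip
\noindent{\sc Step 6.} Finally we show: $\Tt\subset f(\R^{\ell+1})_\infty$.

The latter set is closed, so it is enough to reach the points $[P_j^{c(b)}(t)]$ with $b\in\Bb$ and $t=\frac{u}{1+u}$, $u>0$. As $\{h=0\}$ has empty interior, there exist points $x'$ arbitrarily close to $b$ with $h(x')\neq0$. Given such an $x'$ and a large number $\Lambda$, move $x$ along the segment from $b$ to $x'$ and keep $\lambda=\Lambda$ by taking $y:=(\Lambda-2-\|x\|^2)^{1/2}$. As $N\geq K>Mj$, for $\Lambda$ large enough
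$$
w|_{x=b}=\Big(\frac{\Lambda g(b)}{2}\Big)^{2K}>\Lambda^{2Mj}u>\frac{(\Lambda g(x')/2)^{2K}}{1+\Lambda^{4N}h(x')^2}=w|_{x=x'}.
$$
By continuity $\veps^{2j}w=u$ at some point of the segment.

In this way we obtain a sequence along which $x\to b$, $\lambda\to\infty$ and $\veps^{2j}w=u$. The index $j$ is eventually dominant, and Lemma \ref{patch} gives $\mu^{-1}Q\to P_j^{c(b)}(t)\neq0$ with $\mu\geq1$. Moreover, $f$ is the product of $Q$ and a scalar that tends to $+\infty$; in case (i) this scalar is $\veps^{1-2j}u$. Therefore $\|f\|\to\infty$ and $[f]\to[P_j^{c(b)}(t)]$, as required.
\end{proof}

\subsection{Proofs of Theorems \ref{main1} and \ref{main2}}

\begin{proof}[Proof of Theorem \textup{\ref{main1}}]
(i) $\Rightarrow$ (ii). If $d=0$, then $\Tt$ is a point $[p_0]$ and we take $f(y):=yp_0$. If $d\geq1$, apply Proposition \ref{real}(ii) with $\ell=d$ to the family provided by Proposition \ref{small}.

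The implications (ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv) are clear; note that $f$ is non-constant because $\Tt\neq\varnothing$.

(ii) $\Rightarrow$ (v). As $f$ is proper, $\Tt$ is the set of limits of the sequences $[f(z_\nu)]$ with $\|z_\nu\|\to\infty$. This is the cluster set at the origin of $x\mapsto[f(x/\|x\|^2)]$.

The implications (iv) $\Rightarrow$ (i) and (v) $\Rightarrow$ (i) follow from Propositions \ref{nec} and \ref{nec2}.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{main2}}]
The constant chains $(y,y)$ of type $(1,1)$ with $\|y\|=1$ and $[y]\in\Tt$ form a semialgebraic set of dimension $d$. Apply Proposition \ref{real}(i) with $\ell=d+1$. If $\Tt$ is a finite union of traces of arcs, take for $\Ww$ the finite set of these arcs and $\ell=1$.
\end{proof}

\section{Examples of boundedly chain connected sets}\label{s6}

\subsection{Subsets of rationally connected varieties}
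Let $X$ be a non-singular projective variety over $\R$. We use the following results.
\begin{itemize}
\item[(R1)] If $X_\C$ is rationally connected and $x\in X(\R)$, there exists a real morphism $\phi:\PP^1\to X$ with $\phi(0)=x$ and $\phi^*T_X$ ample \cite[Thm.~1.4]{k2}.
\item[(R2)] If $\phi^*T_X$ is ample and $B\subset\PP^1$ is a subscheme of length $2$, the restriction $\operatorname{Hom}(\PP^1,X)\to\operatorname{Hom}(B,X)$ is smooth at $\phi$, because $H^1(\PP^1,\phi^*T_X(-2))=0$ \cite[II.3]{k1}. Thus, by small real deformations of a real $\phi$ we can perturb freely either its values at two real points or its $1$-jet at one real point. Ampleness is preserved.
\item[(R3)] If two general points of $X_\C$ are joined by a chain of rational curves, then $X_\C$ is rationally connected \cite[IV.3.10]{k1}.
\end{itemize}
When $\Tt$ is a whole connected component of $X(\R)$, the construction of chains below is Koll\'ar's argument \cite[4.2]{k2}. We adapt it to sets with boundary.

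\begin{proof}[Proof of Theorem \textup{\ref{main3}}]
Assume that a desingularization of $X_\C$ is rationally connected. Let $Y\subsetneq X$ be a real subvariety that contains the singular locus of $X$ and the boundary of $\Tt$ in $X(\R)$. Then $\Tt\setminus Y$ is dense in $\Tt$, and it is open and closed in $(X\setminus Y)(\R)$. By Hironaka's theorem \cite{h} there exist a non-singular projective variety $X'$ over $\R$ and a morphism $\pi:X'\to X$ that is an isomorphism over $X\setminus Y$ and such that $\pi^{-1}(Y)$ is a simple normal crossings divisor. Let $\Tt'$ be the closure of $\pi^{-1}(\Tt\setminus Y)$ in $X'(\R)$, so $\pi(\Tt')=\Tt$. Each $x\in\Tt'$ is the center of a coordinate box in which $\Tt'$ is a union of closed orthants.

Fix one of them, say $O:=\{z_1\geq0,\ldots,z_d\geq0\}$. We claim: \emph{there exists a real morphism $\phi:\PP^1\to X'$ with $\phi(0)=x$ and $\phi^*T_{X'}$ ample such that all the coordinates of $\phi'(0)$ are positive.}

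Let $\beta:X''\to X'$ be the blow-up of $x$. Apply (R1) at the point of the exceptional divisor given by the direction $(1,\ldots,1)$. By (R2) we may assume that the resulting morphism $\psi$ is transversal to this divisor at $0$. The derivative of $\phi:=\beta\circ\psi$ at $0$ is a non-zero multiple of $(1,\ldots,1)$, which is positive after changing $t$ to $-t$ if necessary. The bundle $\phi^*T_{X'}$ is ample because it contains $\psi^*T_{X''}$ as a subsheaf of the same rank. This proves the claim.

Choose $\tau>0$ such that $\phi([0,\tau])$ lies in the box and the coordinates of $\phi'$ are positive on $[0,\tau]$. By (R2) each $x'\in O$ close to $x$ equals $\phi_1(0)$ for a small real deformation $\phi_1$ of $\phi$ with $\phi_1(\tau)=\phi(\tau)$. The coordinates of $\phi_1$ increase on $[0,\tau]$, so $\phi_1([0,\tau])\subset O$. Hence $\pi(x')$ is joined to $\pi(x)$ by two arcs in $\Tt$ of degree $\leq\deg(\pi\circ\phi)$. As $\Tt'$ is compact, it is covered by finitely many compact sets to which this argument applies. By Remark \ref{union} the set $\Tt$ is boundedly chain connected, and we conclude by Theorem \ref{main1}.

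Conversely, let $X$ be non-singular and suppose that $\Tt$ is the set of points at infinity of a polynomial image. By Theorem \ref{main1} its points are joined by chains of a fixed type $(e,k)$. The pairs of points of $X_\C$ joined by at most $k$ rational curves of degree $\leq e$ form a constructible set. It contains the Zariski dense set $\Tt\times\Tt$, so (R3) applies.
\end{proof}

Taking $X=\PP^{m-1}$, we see that the closure of each non-empty connected open semialgebraic subset of $\RP^{m-1}$ is the set of points at infinity of the image of a polynomial map $\R^m\to\R^m$.

\subsection{Sets attached to semialgebraic graphs}
Let $V\subset\R^l$ and $E\subset V\times V$ be compact semialgebraic sets. We regard them as the vertices and the edges of an undirected graph, and we assume that each vertex belongs to an edge. For $v\in V$ and $(v,v')\in E$ define
\begin{align*}
\iota(v)&:=\Big(v_1,\ldots,v_l,\sqrt{1+v_1^4},\ldots,\sqrt{1+v_l^4}\Big),\\
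\beta_{v,v'}(t)&:=\big((1-t)\iota(v)+t\iota(v'),\ t(1-t)\iota(v),\ t(1-t)\iota(v'),\ t(1-t)\big).
\end{align*}
The union $\Tt_E\subset\R^{6l+1}\subset\RP^{6l+1}$ of the sets $\beta_{v,v'}([0,1])$ is compact and semialgebraic.

\begin{lem}\label{graph}
If the graph $(V,E)$ is connected, any two points of $\Tt_E$ are joined by a chain in $\Tt_E$. The set $\Tt_E$ is boundedly chain connected if and only if the graph has finite diameter.
\end{lem}
\begin{proof}
Each $\beta_{v,v'}$ gives an arc of degree $2$ that joins $(\iota(v),0)$ to $(\iota(v'),0)$. This proves the first assertion and the `if' part of the second. The traces of two different $\beta_{v,v'}$ can only meet at their ends. Thus, for the converse it is enough to show: \emph{the trace of each arc in $\Tt_E$ lies in a single set $\beta_{v,v'}([0,1])$.}

In affine coordinates the arc is a rational map without poles on $[0,1]$. As the curve $z^2=1+v^4$ has genus one, each rational map from an interval to $\iota(V)$ is constant. If the last coordinate of the arc is identically zero, the arc takes values in $\iota(V)\times\{0\}$, so it is constant. Otherwise, divide the second and third blocks of coordinates by the last one. Outside a finite set we obtain two rational maps with values in $\iota(V)$, which must be constants $\iota(v)$ and $\iota(v')$. By continuity the trace lies in $\beta_{v,v'}([0,1])$.
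\end{proof}

\begin{example}\label{unbounded}
Let $V:=[0,1]$ and
$$
E:=\big\{(v,\tfrac{v}{2}):\ v\in V\big\}\cup\big\{(v,1):\ v\in\{0\}\cup[\tfrac12,1]\big\}.
$$
This graph is connected, but the distance from $2^{-i}$ to $1$ is $i$. Any two points of $\Tt_E$ are joined by a chain of arcs of degree $\leq2$, and yet $\Tt_E$ is not the set of points at infinity of a polynomial image.
\end{example}

\begin{cor}\label{undec}
No algorithm decides, given $m$ and a closed semialgebraic set $\Tt\subset\RP^{m-1}$ described with rational coefficients, whether $\Tt$ is the set of points at infinity of a polynomial image of a Euclidean space.
\end{cor}
\begin{proof}
Let $\sigma:\R^l\to V:=[-1,1]^l$ act on each coordinate by $z\mapsto\max\{-1,\min\{1,z\}\}$. Blondel, Bournez, Koiran and Tsitsiklis \cite{bbkt} proved that no algorithm decides, given a square rational matrix $A$, whether $F(v):=\sigma(Av)$ is \emph{nilpotent}, that is, whether some iterate $F^i$ is identically zero.

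Let $E:=\{(v,F(v)):\ v\in V\}$. If $F^i(v)=0$, then $v$ is at distance $\leq i$ from $0$ in the graph $(V,E)$. The converse follows by induction on $i$, because $F(0)=0$. As $F(\R^l)\subset V$, the graph has finite diameter if and only if $F$ is nilpotent. A description of $\Tt_E$ can be computed from $A$ by quantifier elimination, so the statement follows from Lemma \ref{graph} and Theorem \ref{main1}.
\end{proof}

\end{document}
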